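\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exam}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\newcommand{\sub}[1]{\par\medskip\noindent\refstepcounter{equation}\textbf{\theequation. #1.}\ }

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_p}
\newcommand{\uF}{\underline{\mathbb F}_p}
\newcommand{\uZ}{\underline{\mathbb Z}}
\newcommand{\uR}{\underline R}
\newcommand{\tH}{\tilde H}
\newcommand{\bs}{\bigstar}
\newcommand{\VV}{\mathcal V}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\lo}{\mathrm{lo}}
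\newcommand{\up}{\mathrm{up}}

\title{A structure theorem in equivariant cohomology\\ for the circle and for cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a structure theorem for the representation-graded Bredon cohomology, with constant $\F$ coefficients, of all finite complexes with an action of the circle or of a finite cyclic group. For a circle action with arbitrary isotropy groups, $H\uF\wedge X$ splits uniquely into representation spheres and explicit modules with two cells. We determine exactly which of these modules occur for finite spectra. For a cyclic group $G$ of any order, it follows that the $RO(G)$-graded cohomology of every finite $G$-complex is a direct sum of explicit modules over the coefficient ring of the circle, whose dimensions are given in every grading by a closed formula. We also obtain a freeness theorem for all cyclic groups, which applies to the flag manifolds of all complex representations.
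\end{abstract}

\section{Introduction}

The $RO(G)$-graded cohomology of a point is the basic input for calculations in equivariant homotopy theory, as in the work of Hill, Hopkins and Ravenel \cite{HHR16}. For cyclic groups it is by now well understood. The groups of prime order were treated by Stong and Lewis \cite{Lew88}, those of odd square-free order by Basu and Ghosh \cite{BG20}, and general cyclic groups by Basu and Dey \cite{BD24}, Dugger and Hazel \cite{DH26}, and Zhang \cite{Zha26}. The question behind these calculations is what the cohomology of a $G$-\emph{space} looks like.

Two kinds of general answer are known. The first consists of freeness theorems for spaces built from representation cells. These are due to Lewis \cite{Lew88} and Ferland and Lewis \cite{FL04} for $C_p$, with mod $p$ versions in \cite{Kro10,HM20,BG21}. Basu and Ghosh \cite{BG20} prove one for odd square-free order, under a condition on the order in which the cells are attached. They also recall that with Burnside coefficients there is no such theorem for $C_{p^2}$.

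The second is the structure theorem of May \cite{May20}. It says that the mod $2$ cohomology of \emph{every} finite $C_2$-complex is a sum of shifted cohomologies of points and of antipodal spheres. Dugger, Hazel and May \cite{DHM22} went on to classify the compact modules over $H\underline{\mathbb F}_2$. One ingredient of May's proof, the self-injectivity of the coefficient ring, has been extended to all cyclic groups by Hogle, May and Zou \cite{HMZ26}. The classification does not extend: Grevstad and May \cite{GrM} show that it is a wild problem already for $C_p$ with $p$ odd.

In this paper we show that the circle group $\T$ has a structure theorem like May's, at every prime and for arbitrary isotropy groups. Every cyclic group $G$ lies in $\T$, and the cohomology of a $G$-space $X$ is that of the $\T$-space $\T\times_GX$. In this way we obtain a structure theorem for all cyclic groups.

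\sub{The structure theorem}
Fix a prime $p$ and write $H=H\uF$. The \emph{profile} of $\alpha\in RO(\T)$ is the sequence of real dimensions
$$\alpha_j=\dim\alpha^{C_{p^j}},\qquad j\ge0.$$
The module $\Sigma^\alpha H$ depends only on the profile $d$ of $\alpha$, and is denoted by $L(d)$.

Let $b=(b_0,\dots,b_l)$ and $e=(e_0,\dots,e_l)$ be sequences of integers, each of constant parity, such that $e_l-b_l$ is positive and odd. In Definition \ref{block} we construct a module $B(b,e)$ as the fibre of an explicit map between two of the $L(d)$. For instance, $H\wedge S(W)_+$ is of this form when $W\ne 0$ is a representation with $W^\T=0$. We call the modules $L(d)$ and $B(b,e)$ \emph{blocks}, and the sequences $d$, $b$ and $e$ their \emph{strands}. The \emph{level} of $B(b,e)$ is $l$, and that of $L(d)$ is $\infty$. We prove (Theorem \ref{main})

\begin{thm}\label{introA}
Let $X$ be a finite based $\T$-CW complex. Then the $H$-module $H\wedge X$ is equivalent to a finite wedge of blocks, and the list of these blocks is uniquely determined. Every strand is a non-increasing sequence of non-negative integers. The number of strands whose $j$-th entry equals $m$ is $\dim\tH_m(X^{C_{p^j}};\F)$.
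\end{thm}

We call this list the \emph{barcode} of $X$. Finite $\T$-spectra have barcodes as well, and every $L(d)$ occurs in one. For the other blocks we prove (Theorem \ref{real})

\begin{thm}
The block $B(b,e)$ occurs in the barcode of a finite $\T$-spectrum if and only if, in the lexicographic order,
$$(e_l-b_l,\ e_{l-1}-b_{l-1},\ \dots,\ e_0-b_0)\ \ge\ (1,-1,\dots,-1).$$
\end{thm}

\sub{Computations for cyclic groups}\label{hdef}
The cohomology of a block is found by counting changes of sign. For a sequence $s=(s_0,\dots,s_l)$ of even integers, let $w_\pm(s)$ be the word formed by the signs of
$$s_0+1,\quad s_1,\ \dots,\ s_{l-1},\quad s_l\pm1,$$
where zeros are skipped. (For $l=0$ this word has two letters.) Let $h_\pm(s)$ be the number of adjacent pairs $(+,-)$ in $w_\pm(s)$. For a sequence $s$ of odd integers, let $h_\pm(s)$ be the number of adjacent pairs $(-,+)$ in $w_\pm(s-1)$. Finally, put
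$$h(\alpha;b,e)=h_-(\alpha-b)+h_+(\alpha-e)+\begin{cases}1&\text{if } b_l<\alpha_l<e_l \text{ and } \alpha_l\equiv b_l \bmod 2,\\0&\text{otherwise,}\end{cases}$$
where the profile of $\alpha$ is truncated at $l$. We prove (Theorem \ref{cyclic})

\begin{thm}\label{introC}
Let $G=C_n$ with $n$ arbitrary, and let $X$ be a finite based $G$-CW complex. The barcode of $\T_+\wedge_GX$ consists of blocks $B(b,e)$ whose levels satisfy $p^l\mid n$. As a module over $\tH^\bs_\T(S^0;\uF)$, the cohomology $\tH^\bs_G(X;\uF)$ is the direct sum of the cohomologies of these blocks. For every $\alpha\in RO(\T)$,
$$\dim\tH^\alpha_G(X;\uF)=\sum_{B(b,e)}h(\alpha;b,e).$$
\end{thm}

For $n$ odd this covers all of $RO(G)$. For $n$ even, the remaining gradings are obtained by applying the theorem to $S^\sigma\wedge X$, where $\sigma$ is the sign representation. The decomposition respects multiplication by the Euler and orientation classes of all orientable representations. In general it does not respect the classes in $\tH_G^\bs(S^0;\uF)$ which do not come from $\T$, such as the exterior generator for $G=C_p$ with $p$ odd. It does respect them if the action extends to $\T$ and one uses the restriction of Theorem \ref{introA} instead.

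\sub{Freeness theorems}
Counting strands gives a criterion for freeness which makes no reference to cells (Theorem \ref{free} and Corollary \ref{freeex}).

\begin{thm}
For a finite based $\T$-CW complex $X$, the module $H\wedge X$ is a wedge of modules $S^W\wedge H$, for representations $W$, if and only if $\tH_*(X;\F)$ and $\tH_*(X^\T;\F)$ have the same total dimension. This holds whenever $X$ has no mod $p$ homology in odd degrees. When it holds, $\tH^\bs_{C_n}(X;\uF)$ is free over $\tH^\bs_{C_n}(S^0;\uF)$ for every $n$.
\end{thm}

Thus the Grassmannians and flag manifolds of every complex representation of every cyclic group have free mod $p$ cohomology. So do all smooth projective varieties on which the group acts through $\mathbb C^\times$. All our results use field coefficients, and we make no claim for the integral or Burnside coefficients of \cite{BG20}.

\sub{Methods and related work}
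We cover $H$ by a chain of localizations, each obtained by inverting an Euler class and an orientation class. Covers of this kind were introduced for elementary Abelian groups by Balmer and Gallauer \cite{BaG25}, and they refine the Tate square of Greenlees and May \cite{GM95}. Euler and orientation classes for the circle were used by Sulyma \cite{Sul20}. The coefficient rings of our localizations are the coordinate rings of a chain of projective lines. The linear algebra in the proof is of the kind used by Gelfand and Ponomarev \cite{GP68} for $\F[x,y]/(xy)$, and by Drozd and Greuel \cite{DG01} for vector bundles on such chains. One block of level $1$ already appears in the $C_p$-equivariant dual Steenrod algebra \cite{SW22,HKSZ22}. The word barcode is borrowed from persistent homology.

\sub{Organization of the paper}
Section \ref{EM} constructs the localizations of $H$ and explains how to patch maps over them. Section \ref{blocks} introduces the blocks and the maps between them that we need. Section \ref{struct} proves the structure theorem and decides which blocks occur. Section \ref{add} computes the cohomology of the blocks and treats cyclic groups. Section \ref{freesec} contains the freeness theorem and its applications.

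\begin{notation}
We work with genuine $\T$-spectra \cite{LMS86}, and $\pi_*$ means $\pi_*^\T$. The standard character of $\T$ is $\lambda$, and $\lambda_j=\lambda^{p^j}$. A finite $\T$-spectrum is a retract of $\Sigma^{-W}X$ for a representation $W$ and a finite based $\T$-CW complex $X$. The cohomology of an $H$-module $M$ in degree $\alpha$ is the group of module maps $[M,\Sigma^\alpha H]$. For $M=H\wedge X$ this is $\tH^\alpha_\T(X;\uF)$. Sequences are added entry by entry, and an integer stands for a constant sequence.
\end{notation}

\section{Eilenberg-MacLane spectra for the circle}\label{EM}

In this section we describe $H$ by means of localizations with simple coefficient rings.

\sub{Constant coefficients}
For $R=\Z$ or $\F$, let $H\uR$ be the connective cover of $F(E\T_+,HR)$. This is a commutative ring $\T$-spectrum. For each closed subgroup $K$, the ring $\pi_*^KH\uR$ is $R$, concentrated in degree $0$. The restriction of $H\uR$ to a finite subgroup is the Eilenberg-MacLane spectrum of the constant Mackey functor.

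Let $q:\T\to\T$ be the $p$-th power map. The inflation $q^*H$ is connective, and its underlying spectrum is $H\F$ with trivial action. So there is a ring map $q^*H\to H$, and we define
$$I(M)=H\wedge_{q^*H}q^*M.$$
Then $I(H\wedge Y)\simeq H\wedge q^*Y$. For the same reason $H$ is an algebra over the inflation of $H\F$ from the trivial group. Hence, if $\T$ acts trivially on $Y$, then $H\wedge Y$ is a wedge of modules $\Sigma^mH$, indexed by a basis of $\tH_*(Y;\F)$.

\begin{lemma}\label{primetop}
If $r\ge1$ is prime to $p$, the $r$-th power map $S^{\lambda^m}\to S^{\lambda^{mr}}$ becomes an equivalence after smashing with $H$.
\end{lemma}

\begin{proof}
We check this on geometric fixed points. Suppose $K$ is finite and has a subgroup of prime index $\ell\neq p$. Then the unit $\ell\in\pi_0^KH$ is a proper transfer, so $\Phi^KH=0$. If $K$ is a $p$-group or $\T$, the map of $K$-fixed spheres has degree $1$ or $r$, and $\Phi^KH$ is an $H\F$-algebra.
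\end{proof}

The profiles of elements of $RO(\T)$ are the eventually constant sequences $d=(d_0,d_1,\dots)$ of integers of constant parity. Writing $d_\infty$ for the eventual value, we put
$$L(d)=\Sigma^\alpha H,\qquad \alpha=d_\infty+\sum_{j\ge 0}\tfrac12(d_j-d_{j+1})\lambda_j .$$
By Lemma \ref{primetop}, $\Sigma^\beta H\simeq L(d)$ for every $\beta$ with profile $d$.

\sub{Euler classes and orientation classes}
Let $a_j\in\pi_0(S^{\lambda_j}\wedge H\uR)$ be the class of $S^0\subset S^{\lambda_j}$. The fibre of this inclusion is $\T/{C_{p^j}}_+$. So for every $M$ there is a long exact sequence
\begin{equation}\label{gysin}
\cdots\to\pi_mM\xrightarrow{a_j}\pi_m\Sigma^{\lambda_j}M\xrightarrow{\mathrm{res}}\pi^{C_{p^j}}_m\Sigma^{\lambda_j}M\to\pi_{m-1}M\to\cdots.
\end{equation}
For $M=H\uR$ it shows that $\pi_2(S^{\lambda_j}\wedge H\uR)$ restricts isomorphically to $\tH_2(S^2;R)$. Let $u_j$ be the class which restricts to the complex orientation. The classes $a_j$ and $u_j$ are central, since they have complex degrees. The functor $I$ takes them to $a_{j+1}$ and $u_{j+1}$.

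For $j\ge1$, let $\theta_j:S^{\lambda_{j-1}}\to S^{\lambda_j}$ be the $p$-th power map. It fixes $S^0$ and has degree $p$, so
\begin{equation}\label{gold}
\theta_ja_{j-1}=a_j,\qquad \theta_ju_{j-1}=pu_j,\qquad a_ju_{j-1}=p\,a_{j-1}u_j .
\end{equation}
The last equation is the gold relation of \cite{HHR17}. The next lemma is the analogue for $\T$ of the positive cone calculations in \cite{BG20,BD24}.

\begin{lemma}\label{cone}
Let $W=\lambda_{j_1}+\dots+\lambda_{j_r}$ with $j_1\ge\dots\ge j_r$. Then $\pi_*(S^W\wedge H\uR)$ is the free $R$-module on the classes $u_{j_1}\cdots u_{j_i}a_{j_{i+1}}\cdots a_{j_r}$ for $0\le i\le r$.
\end{lemma}

\begin{proof}
We use induction on $r$, and apply \eqref{gysin} with $j=j_r$ and $M=S^{W-\lambda_j}\wedge H\uR$. The group $C_{p^j}$ acts trivially on $W$. So the third term is a single copy of $R$ in degree $2r$, generated by the restriction of $u_{j_1}\cdots u_{j_r}$. The sequence is therefore short exact.
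\end{proof}

\sub{Localizations}
Put $H_0=H$, and define commutative $H$-algebras
$$H_j=H[a_{j-1}^{-1}]\quad(j\ge1),\qquad U_j=H_j[u_j^{-1}],\qquad O_j=H[a_j^{-1},u_j^{-1}].$$
For an $H$-module $M$, we write $H_jM$, $U_jM$ and $O_jM$ for the corresponding localizations. The ring $U_j$ has a class $x=a_j/u_j$ of degree $-2$. For $j\ge1$, the rings $H_j$ and $U_j$ have a class $y=u_{j-1}/a_{j-1}$ of degree $2$.

\begin{prop}\label{charts}
a) The classes $a_i$ with $i<j$ are units in $H_j$. The classes $u_i$ with $i\ge j$ are units in $U_j$. Hence $O_j=U_j[x^{-1}]=U_{j+1}[y^{-1}]=H_{j+1}[y^{-1}]$.\\
b) We have $\pi_*U_0=\F[x]$ and $\pi_*O_j=\F[x^{\pm1}]$. For $j\ge1$,
$$\pi_*H_j=\F[y],\qquad \pi_*U_j=\F[x,y]/(xy).$$
c) A map of $U_j$-modules is an equivalence if it is an isomorphism on $\pi_*$.\\
d) For $0\le i\le N$ and every $H$-module $M$, there is a fibre sequence
$$H_iM\to \bigvee_{i\le j<N}U_jM\ \vee\ H_NM\to\bigvee_{i\le j<N}O_jM,$$
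in which the second map is the difference of the localization maps from neighbouring terms.
\end{prop}

\begin{proof}
The cofibre of $a_j$ is induced from $C_{p^j}$, and $u_j$ restricts to an equivalence over this subgroup. Therefore
\begin{equation}\label{comax}
H/(a_j,u_j)=0 .
\end{equation}

For a), note that $a_i$ divides $a_{i+1}$ by \eqref{gold}, which gives the first statement. Since $p=0$ in $H$, we also have $a_{j+1}u_j=0$. So $a_i=0$ in $U_j$ for $i>j$. By \eqref{comax}, $a_i$ acts invertibly on $U_j/u_i$, and thus $U_j/u_i=0$.

For b), the group $\pi_*U_j$ is the colimit of the groups $\pi_{*+2s}(S^{r\lambda_{j-1}+s\lambda_j}\wedge H)$ under multiplication by $a_{j-1}$ and $u_j$. These maps preserve the bases of Lemma \ref{cone}, which become $x^s,\dots,x,1,y,\dots,y^r$. The relation $xy=0$ is \eqref{gold}. The rings $\pi_*U_0$ and $\pi_*H_j$ are found in the same way, and $\pi_*O_j$ by inverting $x$.

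For c), each orbit $\T/C_m$ is the unit sphere of $\lambda^m$. So the groups $\pi_\alpha^\T$ for $\alpha\in RO(\T)$ detect equivalences. By a) and Lemma \ref{primetop}, every $\Sigma^\alpha U_j$ is an integer suspension of $U_j$.

For d), \eqref{comax} shows that $u_j$ acts invertibly on the fibre of $H_jM\to H_jM[a_j^{-1}]=H_{j+1}M$. Thus $H_jM$ is the homotopy pullback of $U_jM\to O_jM\leftarrow H_{j+1}M$. We apply this for $j=i,\dots,N-1$.
\end{proof}

The class $u_0$ is a unit in $F(E\T_+,H\F)$, and $x$ maps to a generator of $H^2(B\T;\F)$. So b) and c) show that $U_0$ represents Borel cohomology.

The ring $\pi_*O_j$ is a graded field. Hence every $O_j$-module is free, and a map of $O_j$-modules is determined by its effect on $\pi_*$. We record this information in the $\Z/2$-graded vector space
$$\VV_j(M)=\pi_*(O_jM)/(x-1).$$
For $j\ge 1$, the module $U_jM$ determines both $\VV_{j-1}(M)$ and $\VV_j(M)$. The classes $(x,y)$ of $U_j$ act as $(0,1)$ on the former and as $(1,0)$ on the latter.

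\begin{prop}\label{patch}
Let $M$ and $M'$ be $H$-modules. Suppose given maps $\phi_j:U_jM\to U_jM'$ for $i\le j<N$ and $\phi_N:H_NM\to H_NM'$, such that $\phi_j$ and $\phi_{j+1}$ induce the same map on $\VV_j$. Then they are induced by a map $H_iM\to H_iM'$. This map is an equivalence if all the $\phi_j$ are.
\end{prop}

\begin{proof}
Map $M$ into the fibre sequence of Proposition \ref{charts} d) for $M'$. The hypothesis says that the family $(\phi_j)$ goes to zero in each group $[M,O_jM']$, so it lifts. The last statement follows by comparing the fibre sequences for $M$ and $M'$.
\end{proof}

\sub{Classes of even degree}
Let $d$ be a profile. A Laurent monomial in the $a_i$ with $i<j$ and the $u_i$ with $i\geq j$ gives an identification
$$U_jL(d)=\Sigma^{d_j}U_j .$$
In the same way $H_NL(d)=\Sigma^{d_N}H_N$ if $d$ is constant from $N$ on. The monomials for $j$ and $j+1$ differ by a power of $a_j/u_j$. So they give the same basis vector of the one-dimensional space $\VV_j(L(d))$. If $d$ is even, a class $z\in\pi_0L(d)$ therefore has a \emph{value} $z_j\in\F$ in each $\VV_j(L(d))$. The values of a product are the products of the values.

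\begin{prop}\label{values}
Let $d$ be an even profile. A class in $\pi_0L(d)$ is determined by its values. A sequence $(z_j)$ occurs if and only if $z_0=0$ when $d_0<0$, and for every $j\ge1$
$$z_{j-1}=0\ \text{ if } d_j>0,\qquad z_{j-1}=z_j\ \text{ if } d_j=0,\qquad z_j=0\ \text{ if } d_j<0.$$
\end{prop}

\begin{proof}
We use Proposition \ref{charts} d) with $i=0$ and $N$ large. As $\pi_1O_jL(d)=0$, a class is the same as a compatible family of elements of the groups $\pi_{-d_j}U_j$ and $\pi_{-d_N}H_N$. Such a group is spanned by a power of $x$, by $1$, or by a power of $y$, according as $d_j$ is positive, zero or negative. The only exceptions are that $U_0$ has no $y$ and $H_N$ has no $x$.
\end{proof}

\section{The blocks and the maps between them}\label{blocks}

We now construct the modules $B(b,e)$. The main result of the section is Proposition \ref{compare}, which says that any two strands of the same parity can be compared.

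Let $\delta$ be an even profile with $\delta_l>0$ and $\delta_j=0$ for $j>l$. The entries before $\delta_l$ are arbitrary. By Proposition \ref{values} there is a unique class
$$f_\delta\in\pi_0L(\delta)\qquad\text{with value $0$ for $j<l$ and value $1$ for $j\ge l$.}$$
Its image is $0$ in $U_j$ for $j<l$, it is $x^{\delta_l/2}$ in $U_l$, and it is $1$ in $H_{l+1}$. We also put $f_0=1$.

\begin{defn}\label{block}
Let $b=(b_0,\dots,b_l)$ and $e=(e_0,\dots,e_l)$ be sequences of constant parity with $e_l-b_l$ positive and odd. Extend $b$ to a profile by $b_j=b_l$ for $j>l$. Put $\delta_j=e_j+1-b_j$ for $j\le l$ and $\delta_j=0$ for $j>l$. We define
$$B(b,e)=\text{fibre of } f_\delta: L(b)\to L(b+\delta).$$
We call $b$ the \emph{lower} strand and $e$ the \emph{upper} strand.
\end{defn}

\begin{exam}\label{spheres}
The class $a_l$ has value $0$ for $j<l$ and value $1$ for $j\ge l$. So if $W\ne0$ is a representation with $W^\T=0$ and profile $\delta$, its Euler class is $f_\delta$, and $H\wedge S(W)_+\simeq B(0,\delta-1)$. By \eqref{gold}, $\theta_l$ has the same values as $a_l$. Hence $\theta_l=f_\delta$, where $\delta$ has the single non-zero entry $\delta_l=2$. The cofibre of $\theta_1$ is the two-cell module of \cite{SW22}.
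\end{exam}

\sub{The localizations of a block}\label{local}
Fix $j$. We write $F(m)=\Sigma^mU_j$. For integers $b<e$ with $e-b=2c-1$, we define $Q(b,e)$ by the cofibre sequence
$$F(e)\to Q(b,e)\to F(b)\xrightarrow{x^c}F(e+1).$$
Since $\pi_*U_j$ is concentrated in even degrees,
\begin{equation}\label{piQ}
\pi_*Q(b,e)=\Sigma^e\,\pi_*U_j/(x^c)\ \oplus\ \Sigma^b\,\mathrm{Ann}(x^c),
\end{equation}
and the two summands lie in opposite parities. Here $\mathrm{Ann}(x^c)$ is the ideal $(y)$ if $j\ge1$, and is zero if $j=0$. We have $\VV_jQ(b,e)=0$. For $j\ge1$, the space $\VV_{j-1}Q(b,e)$ has a basis consisting of an \emph{upper} vector, which comes from the generator of $F(e)$, and a \emph{lower} vector, which maps to the generator of $F(b)$. The lower vector is unique because it is required to be homogeneous.

For a block $B=B(b,e)$ of level $l$, we obtain
$$U_jB=F(b_j)\vee F(e_j)\quad(j<l),\qquad U_lB=Q(b_l,e_l),\qquad H_{l+1}B=0 .$$
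The splitting for $j<l$ is unique, again by parity. For $j<l$, the space $\VV_j(B)$ has one basis vector for each strand, and $U_jB$ and $U_{j+1}B$ give the same basis.

\begin{lemma}\label{ops}
a) $\Sigma^\alpha B(b,e)\simeq B(b+\alpha,e+\alpha)$, and the $H$-linear dual of $B(b,e)$ is $B(-e,-b)$.\\
b) If $A$ is a block, then $I(A)$ is the block obtained by replacing each strand $(s_0,s_1,\dots)$ by $(s_0,s_0,s_1,\dots)$.\\
c) If the blocks $A$ and $A'$ have level at least $1$ and differ only in their $0$-th entries, there is an equivalence $H_1A\simeq H_1A'$ which preserves the bases of $\VV_0$.
\end{lemma}

\begin{proof}
In a), each module is the fibre of multiplication by $f_\delta$, and has the same localizations and bases as the block named. Proposition \ref{patch} gives the equivalence. It gives c) in the same way.

Part b) is clear for $L(d)$. The value of $I(f_\delta)$ at $j+1$ is the value of $f_\delta$ at $j$. The image of $f_\delta$ in $U_0$ is divisible by $x$. So the image of $I(f_\delta)$ in $U_1$ is divisible by $x$, and its value at $0$ is $0$. Now Proposition \ref{values} identifies $I(f_\delta)$.
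\end{proof}

\begin{lemma}\label{endo}
Every block has a local endomorphism ring, and blocks with different data are not equivalent.
\end{lemma}

\begin{proof}
The endomorphism ring of $L(d)$ is $\F$. Let $B=B(b,e)$ and $Q=U_lB$. By \eqref{piQ}, $\pi_{b_l}Q=0$ and $\pi_{e_l}Q=\F$. Hence $[Q,Q]=\F$, and we get a ring map $\chi:[B,B]\to\F$. For $j<l$, an endomorphism of $F(b_j)\vee F(e_j)$ is a pair of scalars. By descending induction on $j$, an endomorphism $\phi$ acts as $\chi(\phi)$ on $\VV_j(B)$ and on $U_jB$. So $\phi$ is an equivalence whenever $\chi(\phi)\neq0$, and the ring is local.

The level and the entries of a block $A$ can be read from the modules $\pi_*U_jA$. The two strands are told apart by parity.
\end{proof}

\sub{Elementary maps}
Fix $j\ge1$. A \emph{germ} is a pair $(P,v)$, where $P$ is one of the $U_j$-modules $F(m)$ or $Q(b,e)$, and $v$ is one of the basis vectors of $\VV_{j-1}(P)$. Besides $F(m)$, the germs are
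$$\lo(m,c)=\big(Q(m,m+2c-1),\ \text{lower}\big),\qquad \up(m,c)=\big(Q(m-2c+1,m),\ \text{upper}\big)$$
for $c\ge1$. In each case $v$ has the parity of $m$. A map $P\to P'$ is \emph{elementary} from $(P,v)$ to $(P',v')$ if it takes $v$ to $v'$, kills the other basis vector of $\VV_{j-1}(P)$ when there is one, and is zero on $\VV_j$. A composite of elementary maps is elementary.

\begin{lemma}\label{germs}
Between two distinct germs of the same parity, there is an elementary map in at least one direction.
\end{lemma}

\begin{proof}
We arrange the germs of a given parity in the order
$$\cdots\to\lo(m,1)\to\lo(m,2)\to\cdots\to F(m)\to\cdots\to\up(m,2)\to\up(m,1)\to\lo(m-2,1)\to\cdots.$$
It suffices to construct five kinds of map. Each has a module $Q$ as its source or target, so the condition on $\VV_j$ is automatic.

The defining cofibre sequences give $\lo(m,c)\to F(m)$ and $F(m)\to\up(m,c)$. For $\lo(m,c)\to\lo(m,c+1)$ and $\up(m,c+1)\to\up(m,c)$, we take a map of cofibre sequences which is the identity on the cell $F(m)$ and is $x$ on the other cell. It is elementary because $x$ acts as zero on $\VV_{j-1}$, and the two basis vectors have opposite parities.

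It remains to map $Q=Q(m-1,m)$ to $Q'=Q(m-2,m-1)$. By \eqref{piQ} there is a class $z\in\pi_mQ'$ which maps to $y\in\pi_mF(m-2)$, and $xz=0$. So $z$ extends to a map $g:Q\to Q'$, which takes the upper vector of $Q$ to the lower vector of $Q'$. By parity, $g$ takes the lower vector of $Q$ to a multiple $t$ of the upper vector of $Q'$. Subtracting $t$ times the composite $Q\to F(m-1)\to Q'$ from $g$ gives an elementary map $\up(m,1)\to\lo(m-2,1)$.
\end{proof}

Now consider pairs $(A,s)$, where $A$ is a block of level at least $1$ and $s$ is one of its strands. Two pairs have the same \emph{type} if they agree after the $0$-th entries of all their strands are deleted. A map $H_1A\to H_1A'$ is \emph{elementary} from $(A,s)$ to $(A',s')$ if on $\VV_0$ it takes the vector of $s$ to the vector of $s'$, and kills the vector of the other strand when there is one.

\begin{prop}\label{compare}
Suppose that $(A,s)$ and $(A',s')$ have different types, and that $s$ and $s'$ have the same parity. Then there is an elementary map between them in at least one direction.
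\end{prop}

\begin{proof}
For each $j\ge1$ up to the level of $A$, the pair $(A,s)$ determines a germ whose module is a summand of $U_jA$. This germ is $F(s_j)$ if $j$ is less than the level. Let $j\geq 1$ be the least index at which the germs of the two pairs are not one and the same $F(m)$. Such an index exists because the types differ.

We define maps over $U_1,\dots,U_j$, take the zero map over $H_{j+1}$, and apply Proposition \ref{patch}. For $1\le i<j$, we always use the identity between $F(s_i)$ and $F(s'_i)$. All components which are not mentioned are zero.

Suppose first that the germs at $j$ are distinct. Over $U_j$ we use an elementary map from Lemma \ref{germs}, and this fixes the direction. The maps agree on $\VV_1,\dots,\VV_{j-1}$, where they match the vectors of $s$ and $s'$. They agree on $\VV_j$, where they are zero. So they patch to an elementary map.

Suppose now that the germs at $j$ are equal. Then both blocks have level $j$, they have the same module $Q$, and $s$ and $s'$ are both upper or both lower. Let $t$ and $t'$ be the other strands. Since the types differ, there is a largest $r$ with $1\le r<j$ and $t_r\ne t'_r$. By symmetry we may assume that $t_r<t'_r$, and we map $A$ to $A'$. Over $U_j$ we use the identity of $Q$. We take $F(t_i)\to F(t'_i)$ to be
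$$\text{the identity for } r<i<j,\qquad x^{(t'_r-t_r)/2}\ \text{ for } i=r,\qquad 0\ \text{ for } i<r.$$
The power of $x$ acts as $1$ on $\VV_r$ and as $0$ on $\VV_{r-1}$. So these maps patch, and the result kills the vector of $t$ in $\VV_0$.
\end{proof}

\section{The structure theorem}\label{struct}

In this section we obtain the splitting of $H\wedge X$ from that of $H\wedge X^{C_p}$. The two modules differ only over $U_0$, whose coefficient ring is a graded principal ideal domain.

\sub{Existence and uniqueness of the barcode}
Let $V$ be a finite-dimensional vector space with a finite decreasing filtration. The \emph{weight} of a non-zero vector is the largest $m$ such that it lies in $\Fil^m$. A basis is \emph{adapted} if each $\Fil^m$ is spanned by a subset of it. We recall that any two filtrations of $V$ have a common adapted basis.

\begin{thm}\label{main}
Let $X$ be a finite based $\T$-CW complex. Then $H\wedge X$ is a finite wedge of blocks, which are unique up to order. Moreover,\\
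a) the number of strands with $j$-th entry $m$ is $\dim\tH_m(X^{C_{p^j}};\F)$;\\
b) every strand is non-increasing and non-negative;\\
c) the blocks $B(b,e)$ of level $l$ correspond to the cyclic torsion summands in the reduced mod $p$ Borel cohomology of the $\T/C_{p^l}$-space $X^{C_{p^l}}$, where a summand $\F[x]/(x^c)$ is generated in degree $b_l$ and has $e_l-b_l=2c-1$.
\end{thm}

\begin{proof}
Uniqueness follows from Lemma \ref{endo} and the Krull-Schmidt theorem. For the rest we use induction on the least $N$ such that $p^N$ divides the order of no finite isotropy group of $X$. If $N=0$, the action is trivial, and $H\wedge X$ is a wedge of modules $\Sigma^mH$.

Let $N>0$ and write $X^{C_p}=q^*Y$. The theorem holds for $Y$ by induction. By Lemma \ref{ops} b),
$$H\wedge X^{C_p}\simeq I(H\wedge Y)\simeq\bigvee_kA_k,$$
where the $A_k$ are blocks of level at least $1$, all of whose strands satisfy $s_0=s_1$. The cells of $X/X^{C_p}$ have isotropy groups $C_m$ with $p\nmid m$. For such $m$, Lemma \ref{primetop} identifies $H\wedge\T/{C_m}_+$ with the fibre of $a_0$. Hence
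\begin{equation}\label{away}
H_1\wedge X\simeq\bigvee_kH_1A_k .
\end{equation}
In particular $V=\VV_0(H\wedge X)$ has a basis indexed by the strands of the $A_k$.

The $\F[x]$-module $P=\pi_*(U_0\wedge X)$ is finitely generated, by induction over the cells of $X$. Let $\Fil^m\subset V$ be the image of $P_m$. Multiplication by $x$ shows that $\Fil^{m+2}\subset\Fil^m$. So we obtain a finite filtration on the even part of $V$, and another on the odd part.

\smallskip
\emph{Step 1. The equivalence \eqref{away} can be changed so that the basis of $V$ is adapted.}

For a type $\tau$, let $V_\tau$ be the span of the basis vectors of that type. The existence of an elementary map is a transitive relation. So by Proposition \ref{compare}, the types of each parity which occur can be linearly ordered in such a way that there is an elementary map from $\tau$ to $\tau'$ whenever $\tau>\tau'$. Let $V_{\le\tau}$ and $V_{<\tau}$ be the corresponding sums. We filter $V_\tau\cong V_{\le\tau}/V_{<\tau}$ by the images of the spaces $\Fil^m\cap V_{\le\tau}$.

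We have two kinds of automorphism of $\bigvee_k H_1A_k$. First, collect the copies of a block $A$ into $E\otimes H_1A$, where $E$ is a vector space. The group $GL(E)$ acts on this summand, and $V_\tau\cong E$ for each of the one or two types $\tau$ belonging to $A$. So $E$ carries \emph{at most two} filtrations, and we may choose a basis of $E$ adapted to both. After doing this for each $A$, the basis of every $V_\tau$ is adapted.

Second, let $v\in V_\tau$ and $v'\in V_{\tau'}$ be basis vectors with $\tau>\tau'$. They have the same parity, so they belong to different summands. An elementary map between these summands gives an endomorphism $\phi$ with $\phi^2=0$. For $t\in\F$, the automorphism $1+t\phi$ takes $v$ to $v+tv'$ and fixes all other basis vectors of $V$. By composing such automorphisms, we can add to each basis vector of $V_\tau$ an arbitrary element of $V_{<\tau}$.

We use this to replace each basis vector of weight $m$ in $V_\tau$ by a lift in $\Fil^m\cap V_{\le\tau}$. The new basis of $V$ is adapted, with the same weights, because $\dim\Fil^m=\sum_\tau\dim\Fil^mV_\tau$.

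\smallskip
\emph{Step 2. The splitting over $U_0$.}

For each new basis vector $v$, of weight $m$, choose a lift $g_v\in P_m$. The map $P_m\to V$ identifies the degree $m$ part of $P/\text{torsion}$ with $\Fil^m$. It turns multiplication by $x$ into the inclusion $\Fil^m\subset\Fil^{m-2}$. So the $g_v$ form an $\F[x]$-basis of $P/\text{torsion}$.

Write the torsion submodule of $P$ as a sum of graded cyclic modules. A generator of degree $e$ with annihilator $(x^c)$ extends to a map $Q(e-2c+1,e)\to U_0\wedge X$. By \eqref{piQ} and Proposition \ref{charts} c), these maps and the $g_v$ give an equivalence
\begin{equation}\label{near}
\bigvee_vF(\text{weight of }v)\ \vee\ \bigvee Q(e-2c+1,e)\xrightarrow{\ \simeq\ }U_0\wedge X.
\end{equation}

\smallskip
\emph{Step 3. Patching.}

Let $A'_k$ be obtained from $A_k$ by replacing the $0$-th entry of each strand by the weight of its basis vector. Let $M$ be the wedge of the $A'_k$ together with one block of level $0$ for each module $Q$ in \eqref{near}. Then \eqref{near} is an equivalence $U_0M\to U_0\wedge X$. Step 1 and Lemma \ref{ops} c) give an equivalence $H_1M\to H_1\wedge X$. The two agree on $\VV_0$ by the choice of the $g_v$. Proposition \ref{patch} now gives $M\simeq H\wedge X$.

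\smallskip
We turn to a), b) and c). By construction, the barcode of $Y$ is obtained from that of $X$ by discarding the blocks of level $0$ and deleting all $0$-th entries. So it suffices to prove a) for $j=0$, c) for $l=0$, and the inequality $s_0\ge s_1$.

The underlying spectrum of $U_0$ is $H\F$, and $x$ restricts to zero there. Thus \eqref{near} gives a), and with it non-negativity. Part c) follows by dualizing \eqref{near}, since $U_0$ represents Borel cohomology. Finally, let $\tau$ be the type of $(A_k,s)$. Each original basis vector of $V_\tau$ comes from $\pi_{s_1}(U_0\wedge X^{C_p})$, because $s_0=s_1$ in $A_k$. Hence $V_\tau\subset\Fil^{s_1}$, and all weights in $V_\tau$ are at least $s_1$.
\end{proof}

Suspensions of blocks are blocks by Lemma \ref{ops}, and a retract of a finite wedge of blocks is a wedge of blocks by Lemma \ref{endo}. So we have

\begin{cor}
For every finite $\T$-spectrum $X$, the module $H\wedge X$ is a finite wedge of blocks, which are unique up to order.
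\end{cor}

\sub{The blocks which occur}
The class $f_\delta$ need not come from a map of spheres. Nevertheless, the only obstruction to finding its fibre in a finite spectrum is a Bockstein.

\begin{thm}\label{real}
The block $B=B(b,e)$ is a summand of $H\wedge X$ for some finite $\T$-spectrum $X$ if and only if $(e_l-b_l,\dots,e_0-b_0)\ge(1,-1,\dots,-1)$ in the lexicographic order.
\end{thm}

\begin{proof}
For $l=0$ the inequality always holds, and $B$ is a suspension of a module in Example \ref{spheres}. So we assume that $l\ge1$.

Suppose that the inequality holds. Let $\delta$ be as in Definition \ref{block}, and let $\delta'$ be obtained from it by subtracting $2$ from $\delta_l$. The inequality says that $\delta'$ is zero or that its last non-zero entry is positive. So $f_{\delta'}$ is defined, and comparing values gives $f_\delta=\theta_lf_{\delta'}$.

Let $\eta_L,\eta_R:H\to H\wedge H$ be the two units, and put $z=\eta_Lf_{\delta'}-\eta_Rf_{\delta'}$. We have $\delta'_l\geq 0$, so Proposition \ref{charts} d) shows that $\pi_0H_lL(\delta')$ injects into $\VV_l$. Hence $f_{\delta'}$ agrees in $H_l$ with a monomial in $a_0^{\pm1},\dots,a_{l-1}^{\pm1}$ and $a_l$. This monomial comes from $S^0[a_{l-1}^{-1}]$, so $a_{l-1}^rz=0$ for some $r$. Thus $z$ extends to a map of left $H$-modules out of a suspension of $H/a_{l-1}^r$. On this module $u_{l-1}$ is invertible by \eqref{comax}. So $z$ is divisible by $u_{l-1}$, and $\theta_lz=0$ by \eqref{gold}. As $\theta_l$ is a map of spheres, we conclude that $\eta_Lf_\delta=\eta_Rf_\delta$.

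This equation says that the $H$-linear maps $L(d)\to H\wedge L(d)$ given by $\eta_L$, for $d=b$ and $d=b+\delta$, commute with $f_\delta$ and $1\wedge f_\delta$. They induce a map $s:B\to H\wedge B$ on fibres. The composite of $s$ with the action $H\wedge B\to B$ is an equivalence, by the five lemma. The $H$-module $B$ is compact, and the $\T$-spectrum $B$ is a filtered colimit of finite spectra. So $s$ factors through $H\wedge X$ for some finite $X$, and $B$ is a summand of $H\wedge X$.

Conversely, suppose that $B$ is a summand of $H\wedge X$. We may assume that $e_l-b_l=1$. For each $H$-module $M$ there is a cofibre sequence of $H$-modules
$$\Sigma M\xrightarrow{\iota}H\wedge_{H\uZ}M\xrightarrow{\mu}M,$$
and the unit $\eta$ is an $H\uZ$-linear section of $\mu$. An $H$-linear section $s$ determines an $H\uZ$-linear map $\beta_s:M\to\Sigma M$ by the equation $\iota\beta_s=s-\eta$. A module $H\wedge X$ has an evident $H$-linear section, for which $\beta_s$ is the Bockstein up to a unit. Its retract $B$ therefore also has an $H$-linear section $s$. The map $\beta_s$ passes to all our localizations and commutes with $x$ and $y$, since the classes $a_j$ and $u_j$ are defined over $H\uZ$.

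Let $Q=U_lB=Q(b_l,b_l+1)$. By \eqref{piQ}, $\pi_mQ=0$ for $m\le b_l$, and so $[Q,\Sigma Q]=0$. Thus $Q$ has only one $H$-linear section. Now $Q\simeq\Sigma^{b_l}U_l\wedge\T/{C_{p^l}}_+$, so on $Q$ the map $\beta_s$ is the Bockstein of this orbit. The orbit is the fibre of $a_l$. In $H\uZ[a_{l-1}^{-1},u_{l-1}^{-1},u_l^{-1}]$, whose reduction mod $p$ is $O_{l-1}$, the class $a_l$ is $p$ times a unit by \eqref{gold}. It follows that on $\VV_{l-1}(B)$, the map $\beta_s$ takes the lower vector to a non-zero multiple of the upper vector.

For $j<l$, the map $\beta_s$ takes the generator of $F(b_j)$ to $r_j$ times the generator of $F(e_j)$, where $r_j\in\pi_{b_j-1-e_j}U_j$. Suppose that $r_j$ is non-zero on $\VV_j$, as we have shown for $j=l-1$. Then its degree is at most $0$, that is, $e_j-b_j\ge-1$. If equality holds and $j\geq 1$, then $r_j$ is a non-zero scalar, and so $r_{j-1}$ is non-zero on $\VV_{j-1}$. Descending induction on $j$ gives the inequality.
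\end{proof}

\section{The additive structure for cyclic groups}\label{add}

We compute the cohomology of the blocks in terms of the functions $h_\pm$ and $h$ of \ref{hdef}. For a profile $s$, the number $h_-(s)$ is defined by truncating $s$ at any $l\ge1$ from which it is constant.

\begin{prop}\label{dims}
For $\alpha\in RO(\T)$, the cohomology of $L(d)$ in degree $\alpha$ has dimension $h_-(\alpha-d)$. The cohomology of $B(b,e)$ in degree $\alpha$ has dimension $h(\alpha;b,e)$.
\end{prop}

\begin{proof}
By Lemma \ref{ops} a), these groups are $\pi_0L(\alpha-d)$ and $\pi_0B(\alpha-e,\alpha-b)$. So it suffices to prove, for all $d$, $b$ and $e$, that
\begin{equation}\label{pizero}
\dim\pi_0L(d)=h_-(d),\qquad\dim\pi_0B(b,e)=h_-(e)+h_+(b)+t,
\end{equation}
where $t=1$ if $e$ is even and $b_l<0<e_l$, and $t=0$ otherwise. For a block of level $0$ this is read from \eqref{piQ}.

Let $A$ be $B(b,e)$ with $l\ge1$, or $L(d)$ with $d$ constant from $l\ge1$ on. Proposition \ref{charts} d) gives maps
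$$\partial_m:\bigoplus_{j=0}^lK_j\to\bigoplus_{j=0}^{l-1}\pi_mO_jA,$$
where $K_j=\pi_mU_jA$, except that $K_l=\pi_mH_lA$ for $A=L(d)$. We have
$$\dim\pi_0A=\dim\ker\partial_0+\dim\operatorname{coker}\partial_1.$$

Only an even strand $s$ contributes to $\partial_0$. We think of $\pi_0O_jA=\F$ as an edge joining $K_j$ on its left to $K_{j+1}$ on its right. By Proposition \ref{charts} b) and \eqref{piQ}, each $K_j$ has dimension at most one, and it maps as follows.
\begin{itemize}
\item $K_0$ maps isomorphically to its edge if $s_0\ge0$, and is zero otherwise.
\item For $0<j<l$, $K_j$ maps isomorphically to the edge on its right if $s_j\ge0$, and to the edge on its left if $s_j\le0$. Any remaining component is zero.
\item For a lower strand, $K_l$ maps isomorphically to its edge if $s_l<0$, and is zero otherwise.
\item For an upper strand or the strand of $L(d)$, $K_l$ maps isomorphically to its edge if $s_l\le0$. Otherwise it maps to zero, and it is non-zero exactly when $A=B(b,e)$ and $t=1$.
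\end{itemize}
Each $K_j$ with $0<j<l$ and $s_j=0$ can be cancelled against an adjacent edge. The edges which remain correspond to the adjacent pairs of letters in $w_+(s)$ for a lower strand, and in $w_-(s)$ otherwise. Such an edge is hit from the left if its first letter is $+$, and from the right if its second letter is $-$. No remaining $K_j$ hits two edges. Apart from the term $t$, the kernel therefore has one generator for each pair $(+,-)$. The cokernel has one generator for each pair $(-,+)$.

The map $\partial_1$ for $A$ is the map $\partial_0$ for $\Sigma^{-1}A$. So an odd strand $s$ contributes the number of pairs $(-,+)$ in $w_\pm(s-1)$. This proves \eqref{pizero}.
\end{proof}

\begin{thm}\label{cyclic}
Let $G=C_n$ with generator $g=e^{2\pi i/n}$, and let $X$ be a finite based $G$-CW complex. The barcode of $\T_+\wedge_GX$ is a finite list of blocks $B_k=B(b^k,e^k)$, whose levels satisfy $p^l\mid n$. Moreover,\\
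a) as a module over $\tH^\bs_\T(S^0;\uF)$, graded over $RO(\T)$, the cohomology $\tH^\bs_G(X;\uF)$ is the direct sum of the cohomologies of the $B_k$;\\
b) $\dim\tH^\alpha_G(X;\uF)=\sum_kh(\alpha;b^k,e^k)$ for every $\alpha\in RO(\T)$;\\
c) as an $H$-module in $G$-spectra, the cofibre of $g-1:H\wedge X\to H\wedge X$ is the wedge of the restrictions of the $B_k$.
\end{thm}

\begin{proof}
The space $\T_+\wedge_GX$ is a finite based $\T$-CW complex. Its $C_{p^j}$-fixed set is a point if $p^j\nmid n$, so Theorem \ref{main} a) bounds the levels. The change of groups isomorphism
$$\tH^\alpha_G(X;\uF)\cong\tH^\alpha_\T(\T_+\wedge_GX;\uF)$$
is linear over $\tH^\bs_\T(S^0;\uF)$. This gives a), and Proposition \ref{dims} gives b). As a $G$-space, $\T_+\wedge_GX$ is the reduced mapping torus of $g$. Stably this is the cofibre of $g-1$, which gives c).
\end{proof}

The restriction $RO(\T)\to RO(G)$ is onto for $n$ odd. For $n$ even its image has index two. The other coset is covered by the isomorphism $\tH_G^{\alpha-\sigma}(X;\uF)\cong\tH_G^\alpha(S^\sigma\wedge X;\uF)$.

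\begin{exam}
For $X=S^0$ we have $\T_+\wedge_GX=S(\lambda^n)_+$. The barcode is the single block $B((0,\dots,0),(1,\dots,1))$, whose level is the exponent of $p$ in $n$. Thus
$$\dim\tH^\alpha_{C_n}(S^0;\uF)=h_-(\alpha)+h_+(\alpha-1),$$
with $\alpha$ truncated at that level. For $n=p$ and $\alpha$ even, this is $1$ when $\alpha_0\ge0\ge\alpha_1$ or $\alpha_0\le0<\alpha_1$, and is $0$ otherwise. These are the two cones of Stong's calculation.
\end{exam}

\section{Spaces with free cohomology}\label{freesec}

We say that $H\wedge X$ is \emph{free} if all its blocks have the form $L(d)$. If $X$ is a space, Theorem \ref{main} b) shows that each such $d$ is the profile of a representation $W$, so that $L(d)\simeq S^W\wedge H$. The splitting then restricts to every $C_n$. It exhibits the Mackey functor valued $RO(C_n)$-graded cohomology of $X$ as a free module over that of a point, with generators in the degrees $W$.

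\begin{thm}\label{free}
Let $X$ be a finite based $\T$-CW complex. Then $H\wedge X$ is free if and only if
$$\dim\tH_*(X;\F)=\dim\tH_*(X^\T;\F).$$
In particular, it is free if $\tH_*(X;\F)$ is concentrated in even degrees.
\end{thm}

\begin{proof}
For large $j$ we have $X^{C_{p^j}}=X^\T$. So by Theorem \ref{main} a), the right side is the number of blocks $L(d)$, and the left side is the number of all strands. Their difference is twice the number of blocks $B(b,e)$. The last statement holds because every $B(b,e)$ has an odd strand.
\end{proof}

\begin{cor}\label{freeex}
Let $G$ be any finite cyclic group and $p$ any prime. The cohomology $\tH^\bs_G(X_+;\uF)$ is a free $\tH^\bs_G(S^0;\uF)$-module in each of the following cases.\\
a) $X$ is a $\T$-space obtained by attaching, in any order, finitely many discs of even-dimensional representations of $\T$.\\
b) $X$ is a Grassmannian or a partial flag manifold of a complex representation of $G$.\\
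c) $X$ is a smooth complex projective variety, and $G$ acts through an algebraic action of $\mathbb C^\times$.
\end{cor}

\begin{proof}
Complex representations of $G$ extend to $\T$. So in each case $X$ is a $\T$-space, and it has the homotopy type of a finite $\T$-CW complex by \cite{Ill83}. In a) and b) its homology is concentrated in even degrees. In c), the integral homology of $X$ is the direct sum of the homologies of the components of $X^\T$, shifted by even degrees \cite{CG83}. So Theorem \ref{free} applies in all three cases.
\end{proof}

We end with a family of infinite complexes to which the structure theorem also applies. If $W$ is a representation with a trivial summand, the infinite symmetric product $\mathrm{SP}^\infty(S^W)$ is a model for the equivariant Eilenberg-MacLane space $K(\uZ,W)$; see \cite{dS03}.

\begin{cor}
Let $G\subset\T$ be finite, and let $W$ be a real representation of $\T$. As an $H$-module in $G$-spectra, $H\wedge\mathrm{SP}^\infty(S^W)_+$ is a wedge of restrictions of blocks.
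\end{cor}

\begin{proof}
For a based simplicial $G$-set $Y$, the module $H\wedge Y$ depends only on the reduced simplicial $\F[G]$-module $\tilde{\mathbb F}_p[Y]$. Sending a simplex $y$ to $[y]-[*]$ identifies the symmetric algebra on $\tilde{\mathbb F}_p[Y]$ with $\F[\mathrm{SP}^\infty Y]$. This gives Steenrod's splitting
$$H\wedge\mathrm{SP}^\infty(S^W)_+\simeq\bigvee_{r\ge0}H\wedge S^{rW}/\Sigma_r .$$
The sphere $S^{rW}$ is a finite $(\T\times\Sigma_r)$-CW complex \cite{Ill83}. Its quotient by $\Sigma_r$ is therefore a finite $\T$-CW complex, and we apply Theorem \ref{main} to each summand.
\end{proof}

\end{document}
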